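# Global well-posedness of the generalised parabolic Anderson model by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Shen, Zhu and Zhu that $(\partial_t-\Delta)u=F(u)\eta$ is globally well-posed on $\mathbb T^2$ for $F\in C_b^2$ and bounded initial data. Composing $u$ with the flow of $F$ removes the singular product. Under their hypotheses, the global bound then follows from the classical maximum principle with an explicit barrier. No local well-posedness theorem is used. The proof covers noise of regularity $-1-\kappa$ for every $\kappa<1/3$, and we also treat the diverging counterterms needed for white noise.

## 1. Introduction

### The theorem

Fix $T>0$, $0<\kappa<1/3$ and $F\in C_b^2(\mathbb R)$. Let $\|\cdot\|$ be the supremum norm on $\mathbb T^2$, let $\|\cdot\|_\sigma$ be the norm of $C^\sigma=B^\sigma_{\infty,\infty}$, and write $fh=f\prec h+f\circ h+f\succ h$ for Bony's decomposition. Put $f_t=f(t,\cdot)$ and
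$$\mathcal L=\partial_t-\Delta,\qquad P_t=e^{t\Delta},\qquad I_{rt}\zeta=\int_r^tP_{t-q}\zeta_q\,dq,\qquad(\mathcal I\zeta)_t=I_{0t}\zeta .$$

An *enhanced noise* is a pair $(\eta,g)$ for which there are $\eta_n\in L^\infty_TC^\infty$ and counterterms $c_n$ such that
$$\eta_n\to\eta\ \text{ in }L^\infty_TC^{-1-\kappa},\qquad g_n:=\mathcal I\eta_n\circ\eta_n-c_n\to g\ \text{ in }L^\infty_TC^{-2\kappa}.\tag{1}$$
We treat two settings.

* **(A)** The $c_n$ are constants. This is [SZZ, Definition 1.1].
* **(B)** Each $c_n$ is a bounded function of time. This more general form is the one that spatial white noise satisfies [SZZ, Remark 1.3(ii)].

Let $u^\sharp=u-F(u)\prec\mathcal I\eta$ and $\operatorname{com}(f,h,l)=(f\prec h)\circ l-f(h\circ l)$. The paracontrolled product is $F(u)\diamond\eta=F(u)\prec\eta+\mathcal R(u)$, where
$$\begin{aligned}\mathcal R(u)={}&F(u)\succ\eta+(F(u)-F'(u)\prec u)\circ\eta+(F'(u)\prec u^\sharp)\circ\eta\\&+\operatorname{com}(F'(u),F(u)\prec\mathcal I\eta,\eta)+F'(u)\operatorname{com}(F(u),\mathcal I\eta,\eta)+FF'(u)\,g .\end{aligned}$$
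For the noise $(\eta_n,g_n)$ this product equals $F(u)\eta_n-c_nFF'(u)$.

As in [SZZ, Definition 3.1], a *paracontrolled solution* is a weak solution of $\mathcal Lu=F(u)\diamond\eta$ such that, for some $\beta\in(2/3,1)$ and $\gamma\in[0,1)$,
$$\sup_{0<t\le T}t^\gamma\big(\|u_t\|_\beta+\|u^\sharp_t\|_{2\beta}\big)+\sup_{0<r<t\le T}r^\gamma\frac{\|u_t-u_r\|}{(t-r)^{\beta/2}}<\infty .$$
The initial condition means that $u_t\to u_0$ weak-$*$ in $L^\infty$ as $t\downarrow0$. In particular, $u$ is bounded.

**Theorem.** *Let $u_0\in L^\infty$. In both settings there is a paracontrolled solution on $[0,T]$ with $\sup_t\|u_t\|\le\|u_0\|+C$, where $C$ does not depend on $u_0$. In setting (A) the solution is unique. In setting (B) it is unique if $F''$ is locally Lipschitz.*

The main theorem of [SZZ] is the existence and uniqueness statement in setting (A), for $\kappa<(7-\sqrt{33})/8\approx0.157$.

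### Previous work

Chandra, Feltes and Weber [CFW] proved the first global bounds for general $F\in C_b^2$, for $\kappa<0.132$, by representing the worst error as a transport term. Shen, Zhu and Zhu [SZZ] carried out this idea in paracontrolled calculus. They later reached $\kappa<\sqrt5-2$ on the plane [SZZ2].

The simplest earlier argument that I know is due to Esquivel and Schwarzfischer [ES]. It covers the full subcritical regime, for smooth $F$ with sufficiently many bounded derivatives. They show that a solution started from a constant stays near it for a time independent of the constant, and then compare and iterate. Their local estimate is a fixed point argument in regularity structures [H]. It rests on the reconstruction, Schauder and composition theorems for singular modelled distributions, and the comparison needs the identification of the renormalised equation.

### What is new

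One chain rule identity, (5) below, replaces the solution theory on which the earlier proofs rest.

1. In setting (A), the global bound follows from an explicit barrier. Section 2 contains its whole proof. It needs no local estimate, no auxiliary nonlinear problem, no iteration in time and no choice of frequency cut-offs.
2. The local estimate is a single quadratic inequality for a single norm, proved directly in Section 3. It gives regularity in both settings. In setting (B), where the counterterms may diverge, it also gives the global bound by the comparison step of [ES].
3. Uniqueness in setting (A) is proved for $F\in C_b^2$. In [SZZ] it is quoted from [GIP], whose contraction argument uses more regularity of $F$; the sequel [SZZ2] assumes that $F''$ is Lipschitz. In setting (B), I make no uniqueness claim for $F$ that is merely $C_b^2$.

The change of variables is that of Doss [D] and Sussmann [S], used for PDEs with temporal noise in [LS]. For $F(u)=u$ it is the exponential transform of Hairer and Labbé [HL]. Lemma 4 is a form of the semigroup sewing argument of [GT].

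### Standard estimates

We use interpolation and the following linear and bilinear estimates; see [BCD, Chapter 2] and [GIP, Section 2 and Appendix A]. For $0<t\le T$ and $\sigma>0$,
$$\|P_tf\|_{\nu+\sigma}\lesssim t^{-\sigma/2}\|f\|_\nu,\qquad\|P_tf\|\lesssim t^{-\sigma/2}\|f\|_{-\sigma},\qquad\|\nabla^iP_tf\|\lesssim t^{-i/2}\|f\|,$$
$$\|P_tf-f\|\lesssim t^{\sigma/2}\|f\|_\sigma\quad(\sigma<2),\qquad\|I_{rt}\zeta\|_{\nu+2}\lesssim\|\zeta\|_{L^\infty C^\nu}.$$
Bony's estimates are
$$\|f\prec h\|_\nu\lesssim\|f\|\|h\|_\nu,\qquad\|f\prec h\|_{\mu+\nu}\lesssim\|f\|_\mu\|h\|_\nu\quad(\mu<0),$$
$$\|f\circ h\|_{\mu+\nu}\lesssim\|f\|_\mu\|h\|_\nu\quad(\mu+\nu>0).$$
Hence $\|fh\|_\nu\lesssim\|f\|_\mu\|h\|_\nu$ if $\nu<0<\mu+\nu$. Commutator estimates appear only in Sections 4 and 5, to pass to and from the paracontrolled definition.

## 2. The change of variables and the global bound

Fix $\alpha\in(2/3,1-\kappa)$ and put $\delta=\alpha-1/2$. In Sections 2 and 3 we work with $(\eta_n,c_n,g_n)$ and drop the index $n$. Implicit constants depend only on $\alpha,\kappa,T,F$ and a bound for the norms of $\eta_n,g_n$ in (1).

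Call $w$ *regular* if $w$, $\partial_tw$ and $\nabla^2w$ are bounded. Regular functions obey the chain rule almost everywhere. They also obey the maximum principle: if $w$ is initially nonpositive and $\mathcal Lw\le C(|w|+|\nabla w|)$, then $w\le0$. (Test with $w_+$ and use Gronwall's lemma.)

The regularised equation is
$$\mathcal Lu=F(u)\eta-c\,FF'(u).\tag{2}$$
Its right-hand side is bounded and globally Lipschitz in $(x,u)$. So every smooth initial datum has a regular solution up to time $T$.

Given a starting time $s\in[0,T)$, put
$$X_t=X^s_t=I_{st}\eta,\qquad Z=|\nabla X|^2-c .$$

**Lemma 1.** *For $s\le r<t\le T$,*
$$\|X_t\|_{1-\kappa}\lesssim1,\qquad\|X_t-X_r\|\lesssim(t-r)^{\alpha/2},\qquad\|I_{rt}Z\|\lesssim(t-r)^\alpha .$$
*In setting (A), moreover,*
$$|c|\lesssim1,\qquad\big\|I_{rt}|\nabla X|^2\big\|\lesssim(t-r)^\alpha.\tag{3}$$

*Proof.* The function $X$ is bounded in $C^{1-\kappa}$, so $\partial_tX=\Delta X+\eta$ is bounded in $C^{-1-\kappa}$. Interpolation gives $\|X_t-X_r\|_{1-\kappa-2\theta}\lesssim(t-r)^\theta$ for $\theta\in[0,1]$. Taking $\theta=\alpha/2$ gives the second bound.

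The function $W=X\circ X$ is bounded in $C^{2\alpha}$. Taking $\theta=\alpha$ gives
$$\|W_t-W_r\|=\|(X_t-X_r)\circ(X_t+X_r)\|\lesssim(t-r)^\alpha .$$
Hence $I_{rt}\mathcal LW=W_t-P_{t-r}W_r$ is $O((t-r)^\alpha)$.

Since $\mathcal LW=2X\circ\eta-2\nabla X\circ\nabla X$ and $X_t=X^0_t-P_{t-s}X^0_s$,
$$Z=2\nabla X\prec\nabla X+g-(P_{t-s}X^0_s)\circ\eta-\tfrac12\mathcal LW .$$
The first two terms are bounded in $C^{-2\kappa}$. The third has supremum norm $O((t-s)^{\alpha-1})$, because $1-\alpha>\kappa$. Applying $I_{rt}$ gives the third bound.

Finally, for each fixed $n$ we have $\mathcal I\eta_n\circ\eta_n\to0$ uniformly as $t\downarrow0$. A constant $c_n$ therefore satisfies $|c_n|\lesssim\|g_n\|_{L^\infty_TC^{-2\kappa}}$, and (3) follows. ∎

Let $\phi\in C^2(\mathbb R^2)$ be the flow of $F$:
$$\partial_\xi\phi(\xi,v)=F(\phi(\xi,v)),\qquad\phi(0,v)=v .$$
Then $J:=\partial_v\phi=\exp\int_0^\xi F'(\phi(\sigma,v))\,d\sigma$ and $F(\phi)=F(v)J$. Define functions of $(\xi,v)$ by
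$$a=F(v)F'(\phi),\qquad b=2F'(\phi),\qquad k=\frac{\partial_vJ}{J}=\int_0^\xi\big(F''(\phi)J\big)(\sigma,v)\,d\sigma .$$
For bounded $\xi$, and **uniformly in $v\in\mathbb R$**,
$$a,\ b,\ J,\ J^{-1}\text{ are bounded and Lipschitz},\qquad|\partial_\xi k|\lesssim1,\qquad|k|+|\phi-v|\lesssim|\xi|.\tag{4}$$

Given a regular $u$, put $v=\phi(-X,u)$. Then $u=\phi(X,v)$ and $v_s=u_s$. The chain rule gives
$$\mathcal Lu=F(u)\eta+J\mathcal Lv-FF'(u)|\nabla X|^2-2F'(u)J\,\nabla X\cdot\nabla v-\partial_vJ\,|\nabla v|^2 .$$
That is, with coefficients evaluated at $(X,v)$,
$$\boxed{\begin{gathered}\mathcal Lu-F(u)\eta+c\,FF'(u)=J\big(\mathcal Lv-N(v)\big),\\ N(v):=aZ+b\,\nabla X\cdot\nabla v+k|\nabla v|^2 .\end{gathered}}\tag{5}$$
So (2) is equivalent to $\mathcal Lv=N(v)$, in which $\eta$ no longer appears.

**Proposition 2.** *Every regular solution of (2) on $[0,T]$ satisfies $\sup_t\|u_t\|\le\|u_0\|+C$, with $C$ independent of $n$ and $u_0$.*

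*Proof in setting (A).* Take $s=0$. By (3), (4) and (5), there is $K\lesssim1$ such that
$$|\mathcal Lv|\le K\big(1+|\nabla X|^2+|\nabla v|^2\big).$$
Let $Y=\mathcal I|\nabla X|^2$, which is bounded by (3). So is its gradient: with $t_i=(1-2^{-i})t$,
$$\|\nabla Y_t\|\le\sum_{i\ge0}\big\|\nabla P_{t-t_{i+1}}I_{t_it_{i+1}}|\nabla X|^2\big\|\lesssim\sum_{i\ge0}(2^{-i}t)^{\alpha-1/2}\lesssim1 .$$
Put $K'=K+2K^3\sup|\nabla Y|^2$. For either sign, the function
$$w=\pm v-\|u_0\|-KY-K't$$
satisfies $w_0\le0$ and $\mathcal Lw\le2K|\nabla w|^2$. Since $\nabla w$ is bounded, the maximum principle gives $w\le0$. Finally, $|u-v|\lesssim1$ by (4). ∎

The proof in setting (B) is at the end of the next section.

## 3. A local estimate

This section applies to both settings. The starting time $s$ is arbitrary, and we measure time from $s$, so that $\|X_t\|\lesssim t^{\alpha/2}$. For a bounded function $\zeta$ on $[0,\tau]\times\mathbb T^2$, put
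$$|\zeta|_\star=\sup\Big\{\frac{t^{1/2}\,\|I_{rt}\zeta\|}{(t-r)^\alpha}\ :\ 0<t\le\tau,\ \ t/2\le r<t\Big\}.$$

**Lemma 3.** *We have $\|I_{0t}\zeta\|\lesssim t^\delta|\zeta|_\star$. Let $h_t=P_th_0+I_{0t}\zeta$ and $R\ge\|h_0\|+t^\delta|\zeta|_\star$. Then, for $0<\sigma\le2\alpha$ and $t/2\le r\le t$,*
$$\|h_t\|\lesssim R,\qquad\|h_t\|_\sigma\lesssim Rt^{-\sigma/2},\qquad\|\nabla h_t\|\lesssim Rt^{-1/2},\qquad\|h_t-h_r\|\lesssim R\Big(\frac{t-r}t\Big)^\alpha .$$

*Proof.* Splitting $[0,t]$ at the points $2^{-i}t$ gives the bounds on $\|I_{0t}\zeta\|$ and $\|h_t\|$. With $t_i=(1-2^{-i})t$,
$$h_t=P_{t/2}h_{t/2}+\sum_{i\ge1}P_{t-t_{i+1}}I_{t_it_{i+1}}\zeta .$$
The Littlewood–Paley blocks of $h_t$ therefore satisfy
$$\|\Delta_jh_t\|\lesssim R\sum_{i\ge0}2^{-i\alpha}\min\Big(1,\frac{2^i}{4^jt}\Big)\lesssim R\min\big(1,(4^jt)^{-\alpha}\big).$$
Since $2\alpha>1$, both spatial bounds follow. For the last bound, write $h_t-h_r=I_{rt}\zeta+(P_{t-r}-1)h_r$. ∎

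**Lemma 4 (Young product).** *On a time interval of length $\ell$, suppose that*
$$|f|\le B,\qquad|f(t,x)-f(r,y)|\le B\ell^{-\alpha/2}\big(|t-r|+|x-y|^2\big)^{\alpha/2}.$$
*Let $\zeta^\xi(t,x)$ be bounded and uniformly Lipschitz in $\xi$, for $\xi$ in an interval containing $0$ and the range of $f$. Suppose that $\zeta^0=0$ and*
$$\|I_{rt}(\zeta^\xi-\zeta^{\xi'})\|\le A|\xi-\xi'|(t-r)^\alpha\qquad\text{for all }r<t .$$
*Then $\zeta^f(t,x):=\zeta^{f(t,x)}(t,x)$ satisfies $\|I_{rt}\zeta^f\|\lesssim AB(t-r)^\alpha$.*

*Proof.* Let $E_{rt}(x)=I_{rt}\zeta^f(x)-(I_{rt}\zeta^\xi)(x)|_{\xi=f(t,x)}$. The subtracted term is at most $AB(t-r)^\alpha$ in modulus, so it suffices to bound $E$.

Let $q=(r+t)/2$ and let $p$ be the heat kernel. Since $I_{rt}=I_{qt}+P_{t-q}I_{rq}$,
$$(E_{rt}-E_{qt}-P_{t-q}E_{rq})(x)=\int p_{t-q}(x-y)\,I_{rq}(\zeta^{\xi'}-\zeta^\xi)(y)\Big|_{\xi=f(t,x),\ \xi'=f(q,y)}\,dy .$$
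Thus $\omega(h)=\sup_{t-r=h}\|E_{rt}\|$ satisfies
$$\omega(h)\le2\omega(h/2)+CAB\ell^{-\alpha/2}h^{3\alpha/2}.$$
The Lipschitz assumption gives $\omega(h)=o(h)$. As $3\alpha/2>1$, iteration yields $\omega(h)\lesssim AB\ell^{-\alpha/2}h^{3\alpha/2}\le ABh^\alpha$. ∎

**Proposition 5.** *For each $M\ge0$ there are $\tau_M,C_M>0$, independent of $n$ and $s$, with the following property. Let $v$ be regular on $[0,\tau]$ with $\tau\le\tau_M$. If $\|v_0-m\|\le M$ for some constant $m$, and $|\mathcal Lv-N(v)|_\star\le1$, then $|\mathcal Lv|_\star\le C_M$.*

*Proof.* Apply Lemma 3 to $v-m$ with $R=1+M+\tau^\delta|\mathcal Lv|_\star$. We claim that
$$|N(v)|_\star\lesssim R^2.\tag{6}$$

On $[t/2,t]$, use Lemma 4 with $\zeta^\xi=\xi Z$ and $f=a(X,v)$. Here $A\lesssim1$ and $B\lesssim R$, so $|aZ|_\star\lesssim R$.

Next, since $2-\alpha\le2\alpha$,
$$\|b\nabla v_t\|_{1-\alpha}\lesssim\|b\|\,\|\nabla v_t\|_{1-\alpha}+\|b\|_{1-\alpha}\|\nabla v_t\|\lesssim R^2t^{\alpha/2-1},$$
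$$\big\|k|\nabla v_t|^2\big\|\lesssim\|X_t\|\,\|\nabla v_t\|^2\lesssim R^2t^{\alpha/2-1}.$$
As $1-\alpha>\kappa$, the last two terms of $N(v)$ have $C^{-\kappa}$ norm $O(R^2t^{\alpha/2-1})$. For $r\ge t/2$, their images under $I_{rt}$ are therefore bounded by a constant times
$$R^2t^{\alpha/2-1}(t-r)^{1-\kappa/2}\le R^2t^{-(\alpha+\kappa)/2}(t-r)^\alpha\lesssim R^2t^{-1/2}(t-r)^\alpha .$$
This proves (6).

Let $\Lambda(\tau')$ be $|\mathcal Lv|_\star$ computed on $[0,\tau']$, for $\tau'\le\tau$. Because $v$ is regular, $\Lambda$ is continuous and $\Lambda(0+)=0$. By (6),
$$\Lambda\le1+C(1+M+\tau^\delta\Lambda)^2 .$$
Set $C_M=2+C(2+M)^2$ and $\tau_M=C_M^{-1/\delta}$. Then $\Lambda$ cannot take the value $C_M$, so it stays below it. ∎

*Proof of Proposition 2 in setting (B), following [ES].* Let $u^\pm$ solve (2) from the constants $m^\pm=\pm\|u_s\|$ at time $s$. Proposition 5 with $M=0$, Lemma 3 and (4) give $|u^\pm-m^\pm|\le C$ for a time $\tau_0$. Neither $C$ nor $\tau_0$ depends on $m^\pm$. The maximum principle gives $u^-\le u\le u^+$. So $\|u_t\|$ increases by at most $C$ on each interval of length $\tau_0$. ∎

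## 4. Existence

We restore the index $n$ and the original time variable. We need the two estimates that give $\mathcal R$ its meaning [GIP, Lemmas 2.4 and 2.6]. For $\beta\in(0,1)$ and $\Phi\in C_b^2(\mathbb R^d)$,
$$\Big\|\Phi(f)-\sum_i\partial_i\Phi(f)\prec f^i\Big\|_{2\beta}\lesssim1+\|f\|_\beta^2,\tag{7}$$
$$\|\operatorname{com}(f,h,l)\|_{\beta+\mu+\nu}\lesssim\|f\|_\beta\|h\|_\mu\|l\|_\nu\qquad(\mu+\nu<0<\beta+\mu+\nu).$$
For $2/3<\beta<1-\kappa$, these and Bony's estimates give, term by term,
$$\|\mathcal R(u)\|_{2\beta-2}\lesssim1+\|u\|_\beta^2+\|u^\sharp\|_{2\beta}.\tag{8}$$
They also give the following continuity property, in which $u_n^\sharp$ and $\mathcal R_n$ are formed with $(\eta_n,g_n)$.

**(C)** *Suppose that, on some time interval, $u_n\to u$ uniformly and $\|u_n\|_\beta+\|u_n^\sharp\|_{2\beta}$ is uniformly bounded. Then $\mathcal R_n(u_n)\to\mathcal R(u)$ in $L^\infty C^{2\beta'-2}$ for $2/3<\beta'<\beta$.*

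Indeed, by interpolation, $F(u_n)$ and $F'(u_n)$ converge in $L^\infty C^{\beta'}$, while $u_n^\sharp$ and $F(u_n)-F'(u_n)\prec u_n$ converge in $L^\infty C^{2\beta'}$. Every term of $\mathcal R$ is a bounded multilinear expression in these functions and the noise.

Now let $u_n$ solve (2) with initial datum $P_{1/n}u_0$. By Proposition 2, $|u_n|\le M:=\|u_0\|+C$. From here on, constants may depend on $M$.

Given $t\in(0,T]$, take $s=\max(0,t-\tau_M)$, so that $t-s\simeq t$. Apply Proposition 5 and Lemma 3 to $v=\phi(-X^s_n,u_n)$. This gives $\|v_t\|_{2\alpha}+\|v_t\|_\alpha^2\lesssim t^{-\alpha}$ and
$$\|u_n(t)\|_\alpha\lesssim t^{-\alpha/2},\qquad\|u_n(t)-u_n(r)\|\lesssim\Big(\frac{t-r}t\Big)^{\alpha/2}\quad(r<t).$$
For $r<(s+t)/2$, the last bound follows simply from $|u_n|\le M$.

Apply (7) to $\phi$, cut off outside the bounded range of $(X_n^s,v)$. At time $t$,
$$\|u_n-F(u_n)\prec X^s_n-J\prec v\|_{2\alpha}\lesssim t^{-\alpha}.$$
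The difference $X^0_n(t)-X^s_n(t)$ is either $0$ or $P_{\tau_M}X^0_n(s)$, so it is bounded in $C^{2\alpha}$. Hence $\|u_n^\sharp(t)\|_{2\alpha}\lesssim t^{-\alpha}$.

By Arzelà–Ascoli, a subsequence of $u_n$ converges locally uniformly on $(0,T]\times\mathbb T^2$. The limit $u$ inherits all these bounds, so it has the required regularity with $\beta=\gamma=\alpha$. By (C), it solves $\mathcal Lu=F(u)\diamond\eta$, and by (8) the right-hand side is integrable up to $t=0$.

Finally, Lemma 3 and (4) give $\|u_n(t)-P_{t+1/n}u_0\|\lesssim t^\delta$ for $t\le\tau_M$. So $\|u_t-P_tu_0\|\lesssim t^\delta$, and the initial condition holds. This proves global existence. ∎

## 5. Uniqueness

Let $u,\bar u$ be paracontrolled solutions with the same initial datum, and choose $M$ with $|u|,|\bar u|\le M-1$. Decreasing the exponents, we may assume that both have the same $\beta$ and that $2/3<\alpha<\beta<1-\kappa$.

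### Step 1. Reduction to regular functions

**Lemma 6.** *Let $0<s<T$. There are regular $u_n\to u$, uniformly on $[s,T]$, such that $v_n=\phi(-X^s_n,u_n)$ satisfies*
$$e_n:=\mathcal Lv_n-N_n(v_n)\to0\quad\text{in }L^\infty([s,T];C^{2\alpha-2}).$$
*Each $e_n$ is bounded and Lipschitz in $x$.*

*Proof.* By (8), $\mathcal R(u)$ is bounded in $C^{2\beta-2}$ on $[s/2,T]$. On this interval solve
$$\mathcal Lu_n=F(u_n)\prec\eta_n+P_{1/n}\mathcal R(u),\qquad u_n(s/2)=P_{1/n}u_{s/2}.$$
The map $w\mapsto F(w)\prec\eta_n$ is bounded and Lipschitz from $L^\infty$ to every $C^\sigma$, and uniformly in $n$ when $\sigma=-1-\kappa$. So $u_n$ exists, is regular, and is uniformly bounded in $L^\infty C^\beta\cap C^{\beta/2}L^\infty$. Gronwall's lemma with the integrable kernel $(t-q)^{-(1+\kappa)/2}$ gives $u_n\to u$ uniformly.

The heat commutator estimate [CC, Lemma A.1] states that, for $\beta\in(0,1)$ and $\sigma\ge0$,
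$$\|P_t(f\prec h)-f\prec P_th\|_{\beta+\nu+\sigma}\lesssim t^{-\sigma/2}\|f\|_\beta\|h\|_\nu .$$
Take $f=F(u_n)$. Together with the time regularity of $f$, it gives
$$\big\|P_{t-q}(f_q\prec\eta_n(q))-f_t\prec P_{t-q}\eta_n(q)\big\|_{2\beta}\lesssim(t-q)^{-(1+\kappa+\beta)/2},$$
which is integrable in $q$. By Duhamel's formula, $u_n-F(u_n)\prec X_n^{s/2}$ is uniformly bounded in $C^{2\beta}$ on $[s,T]$. So is $X^0_n-X_n^{s/2}$, and hence so is $u_n^\sharp$.

By (5) and (C),
$$Je_n=P_{1/n}\mathcal R(u)-\mathcal R_n(u_n)\to0\quad\text{in }L^\infty([s,T];C^{2\alpha-2}).$$
The factor $J^{-1}$ is bounded in $C^\alpha$ and $3\alpha>2$, so $e_n\to0$ too. The last assertion follows from $\mathcal R_n(u_n)=F(u_n)\eta_n-c_nFF'(u_n)-F(u_n)\prec\eta_n$. ∎

In particular $|e_n|_\star\to0$, so Proposition 5 applies to $v_n$ for large $n$. Lemma 3 and (4) give, in the limit,
$$\|u_t-P_{t-s}u_s\|\lesssim(t-s)^\delta\qquad(t-s\le\tau_M),$$
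with a constant independent of $s$. Letting $s\downarrow0$ yields $\|u_t-P_tu_0\|\lesssim t^\delta$. The same holds for $\bar u$, so $\|u_s-\bar u_s\|\to0$ as $s\downarrow0$.

It therefore suffices to find $\tau,C>0$ such that
$$\|u_t-\bar u_t\|\le C\|u_s-\bar u_s\|\qquad\text{for }0<s\le t\le\min(s+\tau,T).\tag{9}$$

Fix $s$ and measure time from $s$, with $\mathcal I$ also integrating from there. Let $v,e$ and $\bar v,\bar e$ be given by Lemma 6, with the index $n$ dropped. On $[0,\tau]$, where $\tau\le\tau_M$, both $v$ and $\bar v$ obey the bounds of Lemma 3 with $R\lesssim1$.

### Step 2. Proof of (9) when $F''$ is locally Lipschitz

In this case $\partial_va$ and $\partial_vb$ are locally Lipschitz, and $|k(X,v)-k(X,\bar v)|\lesssim|X||y|$, where $y=v-\bar v$. Write
$$a(X,v)-a(X,\bar v)=y\int_0^1\partial_va(X,\bar v+\theta y)\,d\theta,$$
and likewise for $b$. Each term of $N(v)-N(\bar v)$ is then of a type estimated in the proof of (6), with one factor $y$ or $\nabla y$. Applying Lemma 3 to that factor gives
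$$|\mathcal Ly|_\star\lesssim\|y_0\|+\tau^\delta|\mathcal Ly|_\star+|e-\bar e|_\star .$$
For small $\tau$ the middle term can be absorbed. Lemma 3 and the limit $n\to\infty$ give (9).

### Step 3. Proof of (9) in setting (A), for $F\in C_b^2$

Here $k$ is only continuous in $v$. We smooth it, and then integrate by parts so that its $v$-derivative does not enter the estimates.

Put $V=t^{-\alpha/2}|\nabla X|^2+t^{\alpha/2-1}$. Splitting $[0,t]$ at the points $2^{-i}t$ and using (3), we get
$$\|I_{0t}V\|\lesssim t^{\alpha/2}.\tag{10}$$
Up to constants, $V$ dominates $1$, $|\nabla X|^2$, $|Z|$, $t^{-1/2}|\nabla X|$ and $|X|/t$.

Fix $\varepsilon\in(0,1)$. Choose a polynomial $\tilde k$ with $\tilde k(0,\cdot)=0$ and $|\partial_\xi\tilde k-\partial_\xi k|\le\varepsilon$ on a fixed large square, centred at the origin, that contains all the arguments used below. Let $\tilde N$ be $N$ with $\tilde k$ in place of $k$. Implicit constants below do not depend on $\varepsilon$, $n$ or $s$.

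Set $w^1=v-\mathcal Ie$ and $w^0=\bar v-\mathcal I\bar e$. These functions are regular and obey the bounds of Lemma 3 with $R\lesssim1$. We have $\mathcal Lw^1=N(v)$ and $\mathcal Lw^0=N(\bar v)$. Also $\mathcal Ie$, $\mathcal I\bar e$ and their gradients tend uniformly to $0$. So for $n$ large, depending on $\varepsilon$ and $s$,
$$\mathcal Lw^i=\tilde N(w^i)+O(\varepsilon V),\qquad|\mathcal Lw^i|\lesssim V .$$
With $y=w^1-w^0$ and $w^\theta=w^0+\theta y$, it follows that
$$\mathcal Ly=Qy+O\big(V|y|+V^{1/2}|\nabla y|+\varepsilon V\big),\qquad Q=\int_0^1\partial_v\tilde k(X,w^\theta)\,|\nabla w^\theta|^2\,d\theta .$$

For $w=w^\theta$, with $\tilde k$ evaluated at $(X,w)$,
$$\partial_v\tilde k\,|\nabla w|^2=\nabla\cdot(\tilde k\nabla w)-\tilde k\,\partial_tw+\tilde k\,\mathcal Lw-\partial_\xi\tilde k\,\nabla X\cdot\nabla w .$$
Hence $Q=\nabla\cdot H-\zeta+O(V)$, where
$$H=\int_0^1\tilde k(X,w^\theta)\nabla w^\theta\,d\theta,\qquad\zeta=\int_0^1\tilde k(X,w^\theta)\,\partial_tw^\theta\,d\theta .$$
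Note that $|H|\lesssim t^{(\alpha-1)/2}\lesssim V^{1/2}$.

To estimate $\zeta$, let $\zeta^\xi=\tilde k(\xi,w)\partial_tw$. Then $\zeta^\xi-\zeta^{\xi'}=\partial_tG$, where $G$ is a function of $w$ with Lipschitz constant $O(|\xi-\xi'|)$. Integration by parts gives
$$I_{rt}\partial_tG=P_{t-r}(G_t-G_r)+\int_r^t\Delta P_{t-q}(G_q-G_t)\,dq .$$
By Lemma 3, this is $O(|\xi-\xi'|\,t^{-\alpha}(t-r)^\alpha)$ for $r\ge t/2$. Now use Lemma 4 on $[t/2,t]$ with $f=X$, $A\lesssim t^{-\alpha}$ and $B\lesssim t^{\alpha/2}$. It gives $|\zeta|_\star\lesssim1$. By Lemma 3 again, $\Gamma=\mathcal I\zeta$ satisfies
$$|\Gamma|\lesssim1,\qquad|\nabla\Gamma|^2\lesssim t^{2\alpha-2}\lesssim V .$$

Put $z=e^\Gamma y$. Since $\zeta$ is bounded, $\partial_t\Gamma$ and $\nabla^2\Gamma$ lie in $L^2$, and the chain rule applies. The terms containing $\zeta$ cancel:
$$\mathcal Lz=z\,\nabla\cdot H+O\big(V|z|+V^{1/2}|\nabla z|+\varepsilon V\big).$$
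In $\mathcal L(z^2)=2z\mathcal Lz-2|\nabla z|^2$, the last term absorbs the terms linear in $\nabla z$. Thus
$$\mathcal L(z^2)\le2\nabla\cdot(Hz^2)+CV(z^2+\varepsilon^2).$$
By Duhamel's formula, (10) and $\int_0^t(t-q)^{-1/2}q^{(\alpha-1)/2}\,dq\lesssim t^{\alpha/2}$,
$$\sup z^2\le\|y_0\|^2+C\tau^{\alpha/2}\big(\sup z^2+\varepsilon^2\big).$$
For small $\tau$ this gives $\sup|y|\lesssim\|y_0\|+\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves (9), and completes the proof of the theorem. ∎

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[CC] R. Catellier, K. Chouk, Paracontrolled distributions and the 3-dimensional stochastic quantization equation, *Ann. Probab.* 46 (2018).

[CFW] A. Chandra, G. L. Feltes, H. Weber, A priori bounds for the generalised Parabolic Anderson Model, arXiv:2402.05544.

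[D] H. Doss, Liens entre équations différentielles stochastiques et ordinaires, *Ann. Inst. H. Poincaré B* 13 (1977).

[ES] S. Esquivel, F. Schwarzfischer, A priori bounds for the generalized parabolic Anderson model in the full subcritical regime, arXiv:2608.22911.

[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015), e6.

[GT] M. Gubinelli, S. Tindel, Rough evolution equations, *Ann. Probab.* 38 (2010).

[H] M. Hairer, A theory of regularity structures, *Invent. Math.* 198 (2014).

[HL] M. Hairer, C. Labbé, A simple construction of the continuum parabolic Anderson model on $\mathbb R^2$, *Electron. Commun. Probab.* 20 (2015).

[LS] P.-L. Lions, P. E. Souganidis, Fully nonlinear stochastic pde with semilinear stochastic dependence, *C. R. Acad. Sci. Paris Sér. I* 331 (2000).

[S] H. J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, *Ann. Probab.* 6 (1978).

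[SZZ] H. Shen, R. Zhu, X. Zhu, Global well-posedness for 2D generalized Parabolic Anderson Model via paracontrolled calculus, arXiv:2402.19137.

[SZZ2] H. Shen, R. Zhu, X. Zhu, Global well-posedness for generalized parabolic Anderson model on the whole plane, arXiv:2606.26681.
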